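\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\title[Combination theorem: A short proof]{Klein--Maskit combination theorem for Anosov subgroups: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\tmod}{\tau_{\rm mod}}
\newcommand{\geo}{\partial_\infty}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
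\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Opp}{Opp}

\begin{document}

\begin{abstract}
Dey and Kapovich extended the two Klein--Maskit combination theorems, for amalgamated free products and for HNN extensions, to Anosov subgroups of semisimple Lie groups. We deduce both of their theorems from one elementary estimate for nested subsets of a flag manifold, together with the characterization of Anosov subgroups by the growth of Cartan projections. The proof also shows that one of their two antipodality hypotheses is redundant when the edge groups have infinite index in the vertex groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The combination theorems of Klein \cite{Klein} and Maskit \cite{Maskit} recognize free products, amalgamated free products and HNN extensions of Kleinian groups from the way the factors move certain subsets of the sphere. In higher rank, the sphere is replaced by a flag manifold, and convex-cocompact groups by the {\em Anosov subgroups} of Labourie \cite{Labourie} and Guichard--Wienhard \cite{GW}. Free products of Anosov subgroups were treated by Dey--Kapovich--Leeb \cite{DKL} and Dey--Kapovich \cite{DKfree}, and amalgamated free products and HNN extensions by Dey--Kapovich \cite{DK}. See \cite{DGK} and \cite{TrW} for related results in convex projective geometry and for convergence groups.

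The proof in \cite{DK} obtains hyperbolicity of the combined group from the Bestvina--Feighn theorem \cite{BF} and describes its boundary using the Bass--Serre tree. It then establishes regularity of alternating sequences, constructs a boundary map on two kinds of boundary points, and checks that this map is antipodal and preserves the dynamics. This is done once for each of the two theorems.

We give a proof that has none of these steps and treats the two theorems together. We show that the ping-pong sets shrink exponentially in the word length. Write a group element in normal form, using {\em shortest} coset representatives as letters. A long letter is a strong contraction, because the factors are Anosov. There are only finitely many short letters, and each of them leaves enough room for a small dilation of an affine chart. With a suitable choice of centers, all these dilations lie in one one-parameter group, so their effects add up. The only substantial result we quote is the theorem of Kapovich--Leeb--Porti that a finitely generated subgroup is Anosov exactly when its root gap grows linearly (Theorem~\ref{thm:KLP}). This general characterization is also invoked in \cite[proof of Corollary 4.6]{DK}.

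The closest earlier argument is that of Tsouvalas--Weisman \cite{TsW}. For free products of semigroups acting on projective space, they bound the singular value gap of a reduced word from below in two ways, by the number of letters and by the gaps of the letters. The plan of proving two such estimates is theirs. They remark that their methods should extend to amalgams, but do not treat that case. Their first bound uses Zimmer's Carath\'eodory metric \cite{Zimmer} and its contraction under strict inclusions, due to Weisman \cite[Proposition 7.11]{Weisman}. Here dilations replace that metric, we work directly in the flag manifold, and we count only the short letters, so that no uniform nesting is needed. The idea of using the room in a strict inclusion for a dilation comes from the proof of the Earle--Hamilton fixed point theorem \cite{EH}. Our ping-pong systems are relatives of the multicones of \cite[\S5]{BPS} and the automata of \cite{Weisman}. Shortest coset representatives also appear in \cite{DK,TrW}.

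\subsection{Main results}

We keep the setting of \cite{DK}. Thus $G$ is a real semisimple Lie group of noncompact type, with finite center and finitely many components, whose Tits building is thick. The last condition is automatic for connected $G$; it ensures that $G$ preserves types in the building. Fix a face $\tmod$ of the model chamber that is invariant under the opposition involution, and put $\F=\mathrm{Flag}(\tmod)$. Throughout, ``Anosov'' means $\tmod$-Anosov, and $\Lambda(\Delta)\subset\F$ is the $\tmod$-limit set of a subgroup $\Delta$. Two subsets of $\F$ are {\em antipodal} if each point of one is antipodal to each point of the other.

Let $\G_A,\G_B<G$ and $H=\G_A\cap\G_B$. Compact sets $A,B\subset\F$ form an {\em interactive pair} if their interiors $A^\circ,B^\circ$ are nonempty and disjoint, both sets are $H$-invariant, and
\[
 \alpha B\subset A^\circ \ \text{ for } \alpha\in\G_A\setminus H,
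 \qquad
 \beta A\subset B^\circ \ \text{ for } \beta\in\G_B\setminus H.
\]

\begin{maintheorem}[{Dey--Kapovich \cite[Theorem A]{DK}}]\label{thm:A}
Let $\G_A,\G_B<G$ be Anosov, with $H=\G_A\cap\G_B$ quasiconvex in at least one of them. Let $(A,B)$ be an interactive pair such that:
\begin{enumerate}[(i)]
\item $A^\circ$ is antipodal to $B^\circ$;
\item $A$ is antipodal to $\Lambda(\G_B)\setminus\Lambda(H)$, and $B$ to $\Lambda(\G_A)\setminus\Lambda(H)$.
\end{enumerate}
Then $\G=\langle\G_A,\G_B\rangle$ is Anosov, and the natural map $\G_A\star_H\G_B\to\G$ is an isomorphism.
\end{maintheorem}

Next, let $M<G$ and $f\in G$. Put $H_\pm=M\cap f^{\pm1}Mf^{\mp1}$, and let $\phi\colon H_-\to H_+$ be the isomorphism $h\mapsto fhf^{-1}$. Compact sets $A,B_+,B_-\subset\F$ form an {\em interactive triple} if their interiors are nonempty and pairwise disjoint, $B_+\cap B_-=\emptyset$, the set $B_\pm$ is $H_\pm$-invariant, and
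\[
 f^{\pm1}A\subset B_\pm,\qquad f^{\pm1}B_\pm\subset B_\pm^\circ,\qquad
 gB_\pm\subset A^\circ\ \text{ for } g\in M\setminus H_\pm.
\]

\begin{maintheorem}[{Dey--Kapovich \cite[Theorem B]{DK}}]\label{thm:B}
Let $M<G$ be Anosov and let $f\in G$, with at least one of $H_\pm$ quasiconvex in $M$. Let $(A,B_\pm)$ be an interactive triple such that:
\begin{enumerate}[(i)]
\item $A^\circ$ is antipodal to $B_\pm^\circ$, and $B_+$ to $B_-$;
\item $B_\pm$ is antipodal to $\Lambda(M)\setminus\Lambda(H_\pm)$.
\end{enumerate}
Then $\G=\langle M,f\rangle$ is Anosov, and the natural map $M\star_\phi\to\G$ is an isomorphism.
\end{maintheorem}

\begin{remark}
In both theorems, we use (i) only to know that the closure of each of the interiors is antipodal to some flag. As a result, (i) can be deleted when the edge groups have infinite index in the vertex groups. See Remarks~\ref{rem:A} and~\ref{rem:B}.
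\end{remark}

\subsection*{Organization of the paper}
Standard material on groups and on flag manifolds is collected in \S\ref{sec:groups} and \S\ref{sec:flags}. The main estimate is proved in \S\ref{sec:pingpong}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced from it in \S\ref{sec:A} and \S\ref{sec:B}.

\section{Preliminaries on amalgams and quasiconvex subgroups}\label{sec:groups}

A {\em transversal} for a subgroup $H<\Delta$ is a set $T\ni1$ containing exactly one element of each coset $gH$. We write $T'=T\setminus\{1\}$.

\subsection{Normal forms}
We need only the existence of normal forms. Let $T_A,T_B$ be transversals for $H$ in $\G_A,\G_B$. Moving elements of $H$ to the right, we can write every element of $\G_A\star_H\G_B$ as
\begin{equation}\label{eq:nfA}
 t_1\cdots t_n\,h,
\end{equation}
where $n\ge0$, $h\in H$, and the $t_i$ lie alternately in $T_A'$ and $T_B'$.

For HNN extensions, we identify the subscripts $\pm$ with $\pm1$. Let $T_\pm$ be transversals for $H_\pm$ in $M$. Every element of $M\star_\phi$ can be written as
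\begin{equation}\label{eq:nfB}
 t_0\,(f^{\ep_1}t_1)\cdots(f^{\ep_n}t_n)\,h,
\end{equation}
where $n\ge0$, $\ep_1,\dots,\ep_{n+1}\in\{\pm1\}$, $t_i\in T_{\ep_{i+1}}$, $h\in H_{\ep_{n+1}}$, and $t_i\ne1$ whenever $i\ge1$ and $\ep_{i+1}\ne\ep_i$. Indeed, start from an expression with as few letters $f^{\pm1}$ as possible, and set $\ep_{n+1}=\ep_n$ (or $\ep_1=1$ if $n=0$). Then move elements of $H_\pm$ to the right using $H_\ep f^\ep=f^\ep H_{-\ep}$. If the last condition failed, two of the letters $f^{\pm1}$ would cancel.

\subsection{Shortest transversals}
We write $|\cdot|$ for word length in a finitely generated group, with a subscript if the group is not clear from the context. A transversal is {\em shortest} if each of its elements has minimal length in its coset.

\begin{lemma}\label{lem:shortest}
Let $H$ be a quasiconvex subgroup of a hyperbolic group $\Delta$, and let $T$ be a shortest transversal. Then $T^{-1}$ and $H$ have no common accumulation point in $\geo\Delta$.
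\end{lemma}

\begin{proof}
For $t\in T$, we have $d(t^{-1},H)=\min_{h\in H}|th|=|t|$. Suppose that $t_j^{-1}\in T^{-1}$ and $h_j\in H$ converge to the same boundary point. Then their Gromov products $p_j$ at $1$ tend to infinity. Since triangles are thin, the point of a geodesic $[1,t_j^{-1}]$ at distance $\lfloor p_j\rfloor$ from $1$ is uniformly close to $[1,h_j]$, hence to $H$. So $d(t_j^{-1},H)\le|t_j|-p_j+O(1)$, which is less than $|t_j|$ for large $j$, a contradiction.
\end{proof}

\section{Preliminaries on flag manifolds and Anosov subgroups}\label{sec:flags}

\subsection{The gap and contraction}
For the structure theory recalled here, see \cite[Chapter 2]{Eberlein} and \cite[\S2]{KLP17}. Write $G=K\exp(\fa^+)K$, where $K$ is a maximal compact subgroup and $\fa^+$ is a closed Weyl chamber. Let $\Theta$ be the set of simple restricted roots that do not vanish identically on $\tmod$. Let $Z\in\fa^+$ be the vector on which the roots in $\Theta$ equal $1$ and the other simple roots vanish. The directions $\pm Z$ determine antipodal flags $\tau_\pm\in\F$. We write $\Opp(y)$ for the set of flags antipodal to $y$, and we use the following facts.
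\begin{itemize}
\item The antipodal pairs form an open $G$-orbit in $\F\times\F$. The stabilizer of $(\tau_+,\tau_-)$ is the centralizer of $Z$.
\item Let $\fn$ be the sum of the root spaces $\mathfrak g_\beta$ with $\beta(Z)<0$. The group $\exp\fn$ fixes $\tau_-$, and $\psi(W)=e^W\tau_+$ is a diffeomorphism from $\fn$ onto the dense open set $\Opp(\tau_-)\subsetneq\F$. In particular, $\F$ is connected.
\item The Cartan projection $\mu\colon G\to\fa^+$ satisfies $\|\mu(gg')-\mu(g')\|\le\|\mu(g)\|$.
\end{itemize}
For each $g\in G$, choose a decomposition $g=ke^{\mu(g)}k'$ with $k,k'\in K$. The {\em gap} and the {\em repelling flag} of $g$ are
\[
 \gap(g)=\min_{\alpha\in\Theta}\alpha(\mu(g)),\qquad r(g)=k'^{-1}\tau_-.
\]
By the third fact, each finitely generated $\G<G$ has a constant $C$ such that
\begin{equation}\label{eq:triangle}
 |\gap(gg')-\gap(g')|\le C|g|\qquad(g\in\G,\ g'\in G).
\end{equation}

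Give $\F$ the distance function of a $K$-invariant Riemannian metric, and let $\Lip(g|Q)$ be the Lipschitz constant of the restriction of $g$ to a subset $Q\subset\F$. Give $\fn$ a Euclidean norm for which the root spaces are orthogonal, and let $D_R\subset\fn$ be the closed $R$-ball about $0$. The chart $\psi$ is bi-Lipschitz on each $D_R$. An element $a\in\exp(\fa^+)$ is linear in this chart:
\begin{equation}\label{eq:chart}
 a\,\psi(W)=\psi(\Ad(a)W),\qquad \|\Ad(a)|_\fn\|=e^{-\gap(a)}\le1.
\end{equation}
It follows that
\begin{equation}\label{eq:lip}
 \Lip\big(a\,|\,\psi(D_R)\big)\le C_R\,e^{-\gap(a)},
\end{equation}
where $C_R$ depends only on $R$.

\begin{lemma}\label{lem:gap}
Let $Q,Q'\subset\F$ be antipodal compact sets, and let $U\subset\F$ be a nonempty open set.
\begin{enumerate}[(i)]
\item There is $C$ such that $\Lip(g|Q)\le Ce^{-\gap(g)}$ whenever $r(g)\in Q'$.
\item There is $C$ such that $e^{-\gap(g)}\le C\diam(gU)$ for all $g\in G$.
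\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=kak'$ with $a=e^{\mu(g)}$, and recall that $k,k'$ are isometries of $\F$.

(i) The union of the sets $k'Q$, over all $k'\in K$ with $k'^{-1}\tau_-\in Q'$, is a compact subset of $\Opp(\tau_-)$. So it lies in some $\psi(D_R)$, and \eqref{eq:lip} applies.

(ii) For each $k'\in K$, the open set $k'U$ meets $\Opp(\tau_-)$, so it contains $\psi(D)$ for some closed ball $D\subset\fn$ of positive radius. The same ball works for nearby $k'$. Since $K$ is compact, we may take $D$ from a fixed finite family, with radius at least $\rho>0$ and $D\subset D_R$. By \eqref{eq:chart}, the set $\Ad(a)D$ lies in $D_R$ and has diameter at least $2\rho e^{-\gap(g)}$. Since $\psi$ is bi-Lipschitz on $D_R$, the claim follows.
\end{proof}

\subsection{Dilations and proper sets}
For an antipodal pair $(x,y)=(g\tau_+,g\tau_-)$, define the one-parameter group of {\em dilations}
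\[
 \delta_s^{x,y}=g\,e^{sZ}g^{-1}\qquad(s\in\mathbb R).
\]
Since the stabilizer of $(\tau_+,\tau_-)$ centralizes $Z$, this is independent of the choice of $g$ and continuous in $(s,x,y)$. By construction,
\begin{equation}\label{eq:equiv}
 \g\,\delta_s^{x,y}\,\g^{-1}=\delta_s^{\g x,\g y}\qquad(\g\in G).
\end{equation}

\begin{lemma}\label{lem:dilation}
Let $Q\subset\Opp(y)$ be compact. There is $C$ such that $\diam(\delta_s^{x,y}Q)\le Ce^{-s}$ for all $x\in Q$ and $s\ge0$.
\end{lemma}

\begin{proof}
After applying an element of $K$, we may assume that $y=\tau_-$. Then $\delta_s^{x,y}=e^We^{sZ}e^{-W}$, where $W=\psi^{-1}(x)$ ranges over a compact set. The sets $e^{-W}Q$ lie in a common $\psi(D_R)$, and the maps $e^W$ are uniformly Lipschitz on $\F$. Now apply \eqref{eq:lip} to $e^{sZ}$, whose gap is $s$.
\end{proof}

An open set $U\subset\F$ is {\em proper} if $\overline U\subset\Opp(y)$ for some flag $y$. We write $U^*$ for the set of flags antipodal to every point of $U$.

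\begin{lemma}\label{lem:dual}
If $U$ is open, then $U^*$ is compact. Consequently, two nonempty antipodal open sets are both proper.
\end{lemma}

\begin{proof}
Let $y_j\in U^*$ converge to $y$, and let $x\in U$. Write $y_j=g_jy$ with $g_j\to1$ in $G$. For large $j$, the flag $g_jx$ lies in $U$, so it is antipodal to $g_jy$. Hence $x$ is antipodal to $y$, and $U^*$ is closed. If $U_1$ is antipodal to $U$, then $\overline{U_1}\subset U^*\subset\Opp(x)$ for any $x\in U$.
\end{proof}

\subsection{Anosov subgroups}
We use the definitions of \cite[\S3]{DK}. A sequence in $G$ {\em flag-converges} to $\tau\in\F$ if each subsequence has a further subsequence that converges to the constant map $\tau$, locally uniformly on some set $\Opp(y)$. Such a limit is unique, and $\Lambda(\Delta)$ is the set of flag limits of sequences in $\Delta$. A subgroup $\Delta<G$ is {\em Anosov} if it is hyperbolic and there is an equivariant map $\xi\colon\geo\Delta\to\F$ with two properties: distinct points have antipodal images, and every sequence in $\Delta$ converging to $\zeta\in\geo\Delta$ flag-converges to $\xi(\zeta)$.

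\begin{theorem}[{Kapovich--Leeb--Porti \cite[Theorem 1.5]{KLP18}, \cite[Theorem 1.1]{KLP17}}]\label{thm:KLP}
A subgroup $\Delta<G$ is Anosov if and only if it is finitely generated and there is $C$ such that $|g|\le C(1+\gap(g))$ for all $g\in\Delta$.
\end{theorem}

In the language of those papers, the inequality says that $\Delta$ is undistorted and uniformly $\tmod$-regular. See \cite{BPS} for another proof.

\begin{lemma}\label{lem:qc}
A subgroup $H$ of an Anosov subgroup $\Delta$ is quasiconvex in $\Delta$ if and only if it is Anosov.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KLP} and \eqref{eq:triangle}, the functions $1+\gap$ and $1+|\cdot|_\Delta$ on $\Delta$ are comparable. So $H$ is Anosov if and only if it is finitely generated and undistorted in $\Delta$. This is equivalent to quasiconvexity \cite[Corollary III.$\Gamma$.3.6]{BH}.
\end{proof}

The next lemma is the place where hypothesis (ii) of the main theorems enters.

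\begin{lemma}\label{lem:letters}
Let $\Delta<G$ be Anosov, $H<\Delta$ quasiconvex, and $T$ a shortest transversal. If $Q\subset\F$ is compact and antipodal to $\Lambda(\Delta)\setminus\Lambda(H)$, then there are $c,C>0$ such that
\[
 \Lip(t|Q)\le Ce^{-c|t|}\qquad(t\in T).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KLP}, it suffices to show that $e^{\gap(t)}\Lip(t|Q)$ is bounded on $T$. Suppose that it tends to infinity along a sequence of distinct elements $t_j=k_ja_jk_j'$, written in their chosen Cartan decompositions. After extraction, $t_j^{-1}\to\zeta\in\geo\Delta$, $k_j\to k$ and $r(t_j)\to\tau$. Since $\gap(a_j)\to\infty$, the analog of \eqref{eq:chart} with $\tau_+$ and $\tau_-$ exchanged shows that $a_j^{-1}\to\tau_-$ locally uniformly on $\Opp(\tau_+)$. So $t_j^{-1}\to\tau$ locally uniformly on $\Opp(k\tau_+)$, and hence $\tau=\xi(\zeta)\in\Lambda(\Delta)$.

Every point of $\Lambda(H)$ is the image under $\xi$ of an accumulation point of $H$ in $\geo\Delta$. As $\xi$ is injective, Lemma~\ref{lem:shortest} gives $\tau\notin\Lambda(H)$. Therefore $\tau$ is antipodal to $Q$, and so is some compact neighborhood $Q'$ of $\tau$. For large $j$ we have $r(t_j)\in Q'$, which contradicts Lemma~\ref{lem:gap}(i).
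\end{proof}

\section{Ping-pong systems}\label{sec:pingpong}

In this section, $\G$ is a finitely generated subgroup of $G$, and $|\cdot|$ is a word length on $\G$.

\begin{definition}
A {\em ping-pong system} in $\G$ consists of a finite set $V$ of {\em states}, nonempty proper open sets $U_v\subset\F$ for $v\in V$, and sets of {\em letters} $S_{u,v}\subset\G$ for $u,v\in V$. We require that there be constants $c,\kappa>0$ such that every $g\in S_{u,v}$ satisfies:
\begin{enumerate}
\item[(P1)] $g\overline{U_v}\subset U_u$;
\item[(P2)] $\Lip(g|U_v)\le e^{\kappa-c|g|}$.
\end{enumerate}
A {\em word} from $v_0$ to $v_n$ is a product $w=g_1\cdots g_n$ with $g_i\in S_{v_{i-1},v_i}$. We allow the empty word $w=1$ at each state.
\end{definition}

The sets of letters may be infinite, and (P1) is not assumed to hold uniformly. Here is the main estimate.

\begin{proposition}\label{prop:shrink}
For each ping-pong system, there are $C,\lambda>0$ such that every word $w$ ending at a state $v$ satisfies
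\[
 \diam(wU_v)\le Ce^{-\lambda|w|}.
\]
\end{proposition}

We will apply it through the following criterion.

\begin{theorem}\label{thm:criterion}
Consider a ping-pong system in $\G$, and for each state $v$, an Anosov subgroup $H_v<\G$ preserving $U_v$.
\begin{enumerate}[(i)]
\item If every element of $\G$ has the form $wh$, where $w$ is a word ending at some state $v$ and $h\in H_v$, then $\G$ is Anosov.
\item If the sets $U_v$ are pairwise disjoint, then $wh\ne1$ for every nonempty word $w$ ending at $v$ and every $h\in H_v$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Proposition~\ref{prop:shrink}}
Call a letter $g$ {\em short} if $c|g|\le2\kappa$. Let $w=g_1\cdots g_n$ be a word with states $v_0,\dots,v_n=v$, and let $m$ be the number of indices $i$ for which $g_i$ is short. We bound $\diam(wU_v)$ in two ways, with constants independent of $w$.

\medskip\noindent{\em First bound.}
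By (P2), the Lipschitz constant of $g_i$ on $U_{v_i}$ is at most $e^{\kappa-c|g_i|/2}$ if $g_i$ is short, and at most $e^{-c|g_i|/2}$ otherwise. Since $g_iU_{v_i}\subset U_{v_{i-1}}$, these constants multiply. As $\sum|g_i|\ge|w|$, we get
\begin{equation}\label{eq:first}
 \diam(wU_v)\le C_1\,e^{\kappa m-c|w|/2},\qquad C_1=\diam\F.
\end{equation}

\medskip\noindent{\em Second bound.}
Consider a short letter $g\in S_{u,u'}$. By (P1), the compact set $Q=g\overline{U_{u'}}$ lies in the open set $U_u$. By Lemma~\ref{lem:dual}, $Q\times U_u^*$ is a compact set of antipodal pairs. Since $\delta_0^{x,y}=1$, continuity shows that for all sufficiently small $s>0$,
\begin{equation}\label{eq:room}
 \delta_{-s}^{x,y}\,Q\subset U_u\qquad\text{for all }(x,y)\in Q\times U_u^*.
\end{equation}
There are finitely many states and finitely many short letters, so we can fix one $s>0$ that works for all of them. For each state $u$, we also fix a flag $y_u$ antipodal to $\overline{U_u}$.

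Put $w_i=g_1\cdots g_i$ and $X_i=w_iU_{v_i}$, so that
\[
 U_{v_0}=X_0\supset X_1\supset\dots\supset X_n=wU_v.
\]
Choose $x\in X_n$, and let $y=y_{v_0}$. Then $x$ belongs to every $X_i$, and $y$ is antipodal to every $X_i$. In particular,
\[
 w_{i-1}^{-1}x\in g_iU_{v_i}\quad\text{and}\quad w_{i-1}^{-1}y\in U_{v_{i-1}}^*.
\]
If $g_i$ is short, we may therefore apply \eqref{eq:room} to this pair. Translating by $w_{i-1}$ and using \eqref{eq:equiv}, we obtain $\delta_{-s}^{x,y}X_i\subset X_{i-1}$. Thus
\[
 X_i\subset\delta_s^{x,y}X_{i-1}\ \text{ if $g_i$ is short},\qquad X_i\subset X_{i-1}\ \text{ otherwise}.
\]
The pair $(x,y)$ does not depend on $i$, so these inclusions combine to give $X_n\subset\delta_{sm}^{x,y}X_0$. Lemma~\ref{lem:dilation}, applied to the finitely many compact sets $\overline{U_u}\subset\Opp(y_u)$, now yields
\begin{equation}\label{eq:second}
 \diam(wU_v)\le C_2\,e^{-sm}.
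\end{equation}

\medskip
Multiplying the $s$-th power of \eqref{eq:first} by the $\kappa$-th power of \eqref{eq:second} eliminates $m$:
\[
 \diam(wU_v)^{s+\kappa}\le C_1^sC_2^\kappa\,e^{-sc|w|/2}.
\]
This proves the proposition, with $\lambda=sc/(2s+2\kappa)$.\qed

\subsection{Proof of Theorem~\ref{thm:criterion}}
(i) We write $\lesssim$ for an inequality up to a positive factor independent of $\g$. Let $\g=wh$ as in the statement. Since $hU_v=U_v$, Lemma~\ref{lem:gap}(ii) and Proposition~\ref{prop:shrink} give
\[
 e^{-\gap(\g)}\lesssim\diam(\g U_v)=\diam(wU_v)\lesssim e^{-\lambda|w|}.
\]
Hence $|w|\lesssim1+\gap(\g)$. Theorem~\ref{thm:KLP} for $H_v$, followed by \eqref{eq:triangle} for $h=w^{-1}\g$, gives
\[
 |h|\lesssim|h|_{H_v}\lesssim1+\gap(h)\lesssim1+\gap(\g)+|w|\lesssim1+\gap(\g).
\]
So $|\g|\le|w|+|h|\lesssim1+\gap(\g)$, and $\G$ is Anosov by Theorem~\ref{thm:KLP}.

(ii) Let $u$ be the initial state of $w$. By (P1), $wh\overline{U_v}\subset U_u$. If $wh=1$, then disjointness forces $u=v$, so $U_v$ is both open and closed. This is impossible, because $\F$ is connected and $U_v$ is nonempty and proper.\qed

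\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

By Lemma~\ref{lem:qc}, $H$ is Anosov, and hence quasiconvex in both $\G_A$ and $\G_B$. Choose finite generating sets of $\G_A$ and $\G_B$, and generate $\G$ by their union. Then word length in $\G$ is at most word length in either factor. Let $T_A\subset\G_A$ and $T_B\subset\G_B$ be shortest transversals for $H$. Take two states, named $A$ and $B$, with
\[
 U_A=A^\circ,\quad U_B=B^\circ,\quad H_A=H_B=H,\quad S_{A,B}=T_A',\quad S_{B,A}=T_B',
\]
and no other letters. This is a ping-pong system:
\begin{itemize}
\item The sets $A^\circ$ and $B^\circ$ are proper, by hypothesis (i) and Lemma~\ref{lem:dual}.
\item (P1) is part of the definition of an interactive pair.
\item (P2) follows from hypothesis (ii) and Lemma~\ref{lem:letters}, applied to $\G_A$ with $Q=B$, and to $\G_B$ with $Q=A$.
\end{itemize}
The group $H$ preserves $A^\circ$ and $B^\circ$, and the normal form \eqref{eq:nfA} writes each element of $\G$ as a word followed by an element of $H$. By Theorem~\ref{thm:criterion}(i), $\G$ is Anosov.

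Since $A^\circ\cap B^\circ=\emptyset$, Theorem~\ref{thm:criterion}(ii) shows that a normal form with $n\ge1$ has nontrivial image in $G$. Those with $n=0$ lie in $H$, which embeds in $G$. So the surjection $\G_A\star_H\G_B\to\G$ is injective.\qed

\begin{remark}\label{rem:A}
Suppose that $H$ has infinite index in both factors. Then $T_A$ is infinite, and as in the proof of Lemma~\ref{lem:letters}, an accumulation point of $T_A^{-1}$ gives a point of $\Lambda(\G_A)\setminus\Lambda(H)$. By (ii), $B$ is antipodal to this point, so $B^\circ$ is proper. Likewise $A^\circ$ is proper. Hypothesis (i) is therefore unnecessary in this case.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

The groups $H_\pm$ are conjugate in $G$. So by Lemma~\ref{lem:qc}, both are Anosov and quasiconvex in $M$. Generate $\G$ by $f$ and a finite generating set of $M$, and let $T_\pm\subset M$ be shortest transversals for $H_\pm$. Take three states $0,+1,-1$, with $U_0=A^\circ$ and $H_0=\{1\}$. For $\ep=\pm1$, use the given group $H_\ep$, and put
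\[
 U_\ep=B_\ep^\circ,\qquad S_{0,\ep}=T_\ep',\qquad S_{\ep,\ep}=f^\ep T_\ep,\qquad S_{-\ep,\ep}=f^{-\ep}T_\ep'.
\]
There are no other letters. This is a ping-pong system:
\begin{itemize}
\item The three open sets are proper, by hypothesis (i) and Lemma~\ref{lem:dual}.
\item For $t\in T_\ep'$, we have $tB_\ep\subset A^\circ$, and hence $f^{\pm1}tB_\ep\subset f^{\pm1}A^\circ\subset B_\pm^\circ$. The only remaining letters are $f^\ep\in S_{\ep,\ep}$, and $f^\ep B_\ep\subset B_\ep^\circ$. This proves (P1).
\item By hypothesis (ii) and Lemma~\ref{lem:letters}, $\Lip(t|B_\ep)\le Ce^{-c|t|_M}$ for $t\in T_\ep$. The maps $f^{\pm1}$ are Lipschitz on $\F$, and $|t|,|f^{\pm1}t|\le|t|_M+1$. This proves (P2).
\end{itemize}
Each $H_v$ preserves $U_v$. In the normal form \eqref{eq:nfB}, the factor $f^{\ep_i}t_i$ lies in $S_{\ep_i,\ep_{i+1}}$, and $t_0$ either lies in $S_{0,\ep_1}$ or is trivial and can be omitted. So each element of $\G$ is a word ending at $\ep_{n+1}$, followed by an element of $H_{\ep_{n+1}}$. By Theorem~\ref{thm:criterion}(i), $\G$ is Anosov.

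The sets $A^\circ,B_+^\circ,B_-^\circ$ are pairwise disjoint. By Theorem~\ref{thm:criterion}(ii), a normal form with $n\ge1$ has nontrivial image in $G$. Those with $n=0$ lie in $M$, which embeds in $G$. So the surjection $M\star_\phi\to\G$ is injective.\qed

\begin{remark}\label{rem:B}
The antipodality of $B_+$ and $B_-$ was not used. If both $H_\pm$ have infinite index in $M$, then (ii) implies that $B_\pm^\circ$ are proper, as in Remark~\ref{rem:A}. Since $A^\circ\subset f^{-1}B_+^\circ$, the set $A^\circ$ is proper too, and all of hypothesis (i) is unnecessary.
\end{remark}

\end{document}
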